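\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Add}{\textsc{Add}}
\newcommand{\Ins}{\textsc{Insert}}
\newcommand{\Play}{\textsc{Play}}

\begin{document}

\title{A Nearly Tight Lower Bound for Shortest Augmenting Paths in Online Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{online matching with replacements} we are given a set of servers, and $n$ clients arrive one by one, each with a list of servers that can serve it. All clients seen so far have to be matched, and we pay whenever we move a client to another server. The \emph{shortest augmenting path} protocol (SAP) handles each arrival with as few moves as possible. Chaudhuri, Daskalakis, Kleinberg and Lin~\cite{CDKL} conjectured in 2009 that SAP makes $O(n\log n)$ moves in total, and Bernstein, Holm and Rotenberg~\cite{BHR} proved a bound of $O(n\log^2 n)$. We disprove the conjecture: for every online tie-breaking rule, deterministic or randomized, SAP can be forced to make $\Omega(n\log^2 n/(\log\log n)^2)$ moves. The proof has two parts. One is a gadget in which every arrival causes an exchange in each of many constraints that share the same long paths. The other is a recycling step that lets us use almost all of these paths again.
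\end{abstract}

\section{Introduction}

Augmenting along a shortest path has been a standard way to compute flows and matchings since the early 1970s~\cite{EK,HK}. The rule is especially natural when the input arrives over time, because it disturbs the current solution as little as possible. We study it in the model of online matching with replacements, due to Grove~et~al.~\cite{GKKV}.

In this model a set of \emph{servers} is known in advance, and $n$ \emph{clients} arrive in an adversarial order. Each client reveals its neighboring servers when it arrives. We must keep a maximum matching of the graph seen so far. A \emph{replacement} occurs when an earlier client changes its server, so an augmenting path with $2p+1$ edges causes $p$ replacements. The \emph{shortest augmenting path} protocol, or SAP, always augments along a shortest augmenting path from the new client. An \emph{implementation} of SAP is an online rule for choosing among the shortest paths. The rule may be randomized and may depend on the whole history.

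Every algorithm needs $\Omega(n\log n)$ replacements in the worst case~\cite{GKKV}. Chaudhuri~et~al.~\cite{CDKL} conjectured that SAP meets this bound on all graphs; see also~\cite{BLSZ18}. Bernstein, Holm and Rotenberg~\cite{BHR} showed that SAP makes $O(n\log^2 n)$ replacements. To our knowledge, no lower bound above $n\log n$ was known for it.

\subsection{Our results}

We show that the conjecture is false, and that the analysis of~\cite{BHR} is tight up to a factor of $O((\log\log n)^2)$.

\begin{thm}\label{thm:main}
There is a constant $c>0$ with the following property. For every sufficiently large $n$ there is a distribution over instances with $n$ clients and $n$ servers, each with a perfect matching, on which every implementation of SAP makes at least
\[
c\cdot n\left(\frac{\log n}{\log\log n}\right)^2
\]
replacements with probability at least $1-50/\sqrt n$.
\end{thm}

By averaging, every implementation has a fixed bad instance. No single instance can be bad for all implementations, since a rule tailored to the instance can follow its perfect matching and make no replacements.

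The upper bound of~\cite{BHR} has two logarithmic factors. One comes from a lemma stating that only $O(n\log n/h)$ augmenting paths are longer than $h$. The other comes from summing over the scales of $h$. Our instances show that both steps are nearly tight at the same time.

\begin{thm}\label{thm:scales}
For the distribution of Theorem~\ref{thm:main} there are $k=\Theta(\log n/\log\log n)$ distinct integers $h_0,\ldots,h_{k-1}$ such that the following holds for every implementation of SAP with probability at least $1-50/\sqrt n$. For every $g$, at least $kn/(240h_g)$ arrivals cause exactly $h_g$ replacements each.
\end{thm}

Both theorems concern SAP. We do not decide whether some other algorithm makes only $O(n\log n)$ replacements.

\subsection{Applications}

\paragraph*{Maintaining matroid intersections \cite{BGHKS}}
The ground set of a matroid is divided into $n$ parts, which arrive online. We must keep a largest independent set with at most one element from each part. Buchbinder~et~al.~\cite{BGHKS} show that shortest augmenting paths make $O(n\log^2 n)$ changes in this setting. Matching is the special case in which the elements are edges, the parts are clients, and the matroid allows one edge per server. By Theorem~\ref{thm:main}, their bound is tight for this algorithm up to a factor of $O((\log\log n)^2)$, already for partition matroids.

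\paragraph*{Load balancing with reassignments \cite{BHR}}
Here a server may take several clients, and the maximum load must be optimal at all times. SAP extends to this problem by augmenting to a nearest server whose load is below the optimum. In our instances the optimal load is always one, so the same lower bound applies.

\subsection{Related work}

Grove~et~al.~\cite{GKKV} proved matching bounds of $\Theta(n\log n)$ for clients of degree at most two. Chaudhuri~et~al.~\cite{CDKL} proved that SAP makes $O(n\log n)$ replacements in expectation when the clients arrive in random order. Bosek~et~al.\ gave a different algorithm with $O(n^{3/2})$ replacements on general graphs~\cite{BLSZ14}, and later proved the conjecture for trees~\cite{BLSZ18}. If the load may exceed the optimum by a constant factor, then $O(n)$ reassignments suffice~\cite{GKS}.

Our gadget loosely resembles the rounding procedure of Adamczyk, Sviridenko and Ward~\cite{ASW} for stochastic probing, as we explain in Subsection~\ref{sec:overview}. Three older ideas also appear in it. Joining paths into ever longer paths is the method of the $\Omega(n\log n)$ bound of~\cite{GKKV}. Making shortest paths cross the same arcs back and forth goes back to the networks of Zadeh~\cite{Zadeh}. Letting each request take the place that the next one needs is the usual way to defeat the greedy algorithm for online metric matching~\cite{KP}.

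\section{Preliminaries}

We write $e_1,\ldots,e_k$ for the unit vectors of $\mathbb Z^k$, and put $s_0=0$ and $s_j=e_1+\cdots+e_j$. For distinct $y,y'\in\mathbb Z^k$ we write $y<y'$ if $y_i<y'_i$ at the \emph{largest} index $i$ where they differ. The \emph{rank} of $y$ is $|y|=\sum_i y_i$. The length of a directed path is its number of arcs.

\subsection{An orientation game}

We describe our instances as plays of a one-player game. A position is a directed multigraph with a distinguished \emph{sink} $t$, which initially is the only vertex. An arc into $t$ is an \emph{outlet}. We let $\dist(v)$ be the length of a shortest path from $v$ to $t$, or $\infty$ if there is none. There are two kinds of moves.
\begin{itemize}
\item $\Add$ creates a new vertex, together with one or more arcs from it to existing vertices.
\item $\Ins(u,w)$ takes existing vertices $u,w\ne t$. It is legal if $u$ has a unique shortest path $\pi$ to $t$, and either $w=u$ or $\dist(w)>\dist(u)$. It deletes the last arc of $\pi$, reverses the other arcs of $\pi$, and creates the arc $u\to w$. Its \emph{gain} is the length of $\pi$.
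\end{itemize}
A reversed arc keeps its identity. The out-degree of a vertex $v$ never changes after its creation, and we denote it by $d_v$.

\begin{lemma}\label{lem:game}
Suppose that a legal play creates $A$ arcs, of which $b$ are outlets, and ends with no outlet. For every $n>A$ there is a distribution over instances with $n$ clients and $n$ servers, each with a perfect matching, in which every $\Ins$ move has its own arrival. For any implementation of SAP, with probability at least $1-b^2/(n-A)$, the arrival of every move of gain $p$ causes exactly $p+1$ replacements.
\end{lemma}

\begin{proof}
Give each vertex $v\ne t$ of the play $d_v$ servers, and add a \emph{reservoir} of $n-A+b$ further servers. By a uniformly random injection, assign to each outlet a reservoir server, called its \emph{port}.

First, $n-A$ \emph{reservoir clients} arrive, each adjacent to the whole reservoir. Then one client arrives for each arc, in the order of creation. It is adjacent to all servers of both endpoints of the arc, where for an outlet the port plays the role of the servers of $t$.

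There are $n$ clients, and the final position gives a perfect matching. Namely, match the $d_v$ arcs leaving $v$ to the servers of $v$, the deleted outlets to their ports, and the reservoir clients to the rest of the reservoir.

The reservoir clients leave $b$ reservoir servers free, and this set is independent of the choice of ports. Hence, with probability at least $1-b^2/(n-A)$, no port is free. Assume that this happens. We show that the following invariant holds between moves:
\begin{enumerate}
\item the client of every existing arc is matched to a server of its tail;
\item the client of every deleted outlet is matched to its port, and all other ports are matched to reservoir clients.
\end{enumerate}
The invariant implies that all servers of existing vertices are matched. It also implies that the reservoir has a free server whenever an outlet exists.

In an $\Add$ move, the only free neighbors of the new clients are the servers of the new vertex. SAP matches the clients directly to these servers, which preserves the invariant.

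Now consider $\Ins(u,w)$ and any augmenting path from its client. The path can reach a free server only through a reservoir client. Let $a_1,\ldots,a_q$ be the matched clients that precede the first reservoir client on the path. None of them is a deleted outlet, because the only other neighbors of its port are reservoir clients. So they are existing arcs. The arc $a_1$ leaves $u$ or $w$, each $a_{i+1}$ leaves the head or the tail of $a_i$, and $a_q$ is an outlet. A subsequence of these arcs is therefore a walk from $u$ or $w$ to $t$. Since the move is legal, $q\ge\dist(u)$, with equality only if $(a_1,\ldots,a_q)=\pi$.

Conversely, $\pi$ followed by one reservoir client does give an augmenting path. So SAP moves exactly the clients of $\pi$ and one reservoir client. Each arc of $\pi$ moves to its head, or to its port in the case of the outlet, and the new client takes a server of $u$. This restores the invariant.
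\end{proof}

\subsection{Pipes and bundles}

A vertex $v$ is \emph{dead} if $\dist(v)=\infty$. No move changes the arcs leaving a dead vertex, so dead vertices stay dead.

A \emph{pipe} of length $\ell$ is a directed path $v_0\to\cdots\to v_{\ell-1}\to t$. We do not count $t$ among its vertices. A \emph{bundle} is a set of vertex-disjoint pipes of equal length, such that every arc leaving a vertex of a pipe either belongs to that pipe or ends at a dead vertex. To \emph{discard} a pipe of a bundle is to play $\Ins(v_{\ell-1},v_{\ell-1})$. This move is legal, deletes the outlet of the pipe, and leaves all its vertices dead.

\subsection{Overview of the exchange and recycling approach}\label{sec:overview}

In the procedure of~\cite{ASW}, one solution is subject to several matroid constraints. When an element is taken, every constraint is repaired through its own injective exchange map. The analysis then weighs the gain of the step against the loss in what remains. A single constraint does little harm to any given element, but the harm adds up over the constraints. This is why their number appears in the approximation ratio.

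In our construction a similar addition works for the adversary. We arrange the pipes of a bundle in a $k$-dimensional grid and impose on them $k$ injective exchange maps $y\mapsto y+e_j$. Every arrival makes one exchange through each map, and reverses a whole pipe after each exchange. A map sends at most one arrival to any pipe, but the maps share the pipes, so almost every pipe is reversed $k+1$ times. Meanwhile the arriving clients join the used pipes into longer pipes.

We then compare gain with loss. One generation gains about $k$ times the length of the pipes in play, and loses only about a $1/k$ fraction of this length. So we can afford $k$ generations, for a total gain of order $k^2n$. The construction fits in $n=k^{O(k)}$ clients. Our game is deterministic, so the analysis is a plain sum, whereas~\cite{ASW} uses a martingale.

From now on we fix an integer $k\ge2$ and put
\[
\Lambda=2k^2,\qquad K=k^2,\qquad Q=\Lambda^k,\qquad P=(\Lambda+1)^k .
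\]

\section{Exchanges in a grid}\label{sec:grid}

In this section we are given a bundle with at least $KP$ pipes of length $\ell$. Let
\[
Z=\{0,\ldots,\Lambda-1\}^k,\qquad Y=\bigcup_{j=0}^k(Z+s_j)\subseteq\{0,\ldots,\Lambda\}^k .
\]
Thus $|Z|=Q$ and $|Y|\le P$. For $y\in Y$ let $J(y)=\{j\in\{0,\ldots,k\}: y-s_j\in Z\}$. We have $j\in J(y)$ exactly when $y_i\ge1$ for all $i\le j$ and $y_i\le\Lambda-1$ for all $i>j$. Hence $J(y)$ is a nonempty interval of integers.

A \emph{grid} has two vertices $(y,0)$ and $(y,1)$ for each $y\in Y$, called the \emph{ends} of $y$. The second coordinate is read modulo $2$, and we call it the \emph{parity} of the end. The grid has the following arcs.
\begin{itemize}
\item For $1\le j\le k$ and $y\in Z+s_{j-1}$, a \emph{connector of type $j$} goes from $(y,j)$ to $(y+e_j,j)$.
\item For $y\in Z+s_k$, a \emph{connector of type $k+1$} goes from $(y,k+1)$ to an \emph{exit vertex} $q_y$, whose only outgoing arc is an outlet.
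\item For $y\in Y$ and $\tau=\max J(y)$, a path of length $\ell+1$ goes from $(y,\tau)$ to $(y,\tau+1)$. We call it the \emph{track} of $y$, and we call its vertex set the \emph{cell} $y$.
\end{itemize}

We build a grid by treating the points $y\in Y$ in decreasing order. Take an unused pipe $v_0\to\cdots\to v_{\ell-1}\to t$ of the bundle. Add $q_y$ if $y\in Z+s_k$. Add $(y,\tau+1)$ with its outgoing connectors; it has one of type $\tau+1$, and all the heads exist already. Then play $\Ins(v_{\ell-1},(y,\tau+1))$. This is legal, because $v_{\ell-1}$ has exactly one outlet and $(y,\tau+1)$ has none. Finally, add $(y,\tau)$ with its outgoing connectors and an arc to $v_0$. The pipe has now lost its outlet and become the interior of the track. All other arcs leaving this interior end at dead vertices.

The \emph{route} of a point $z\in Z$ starts at $(z,0)$. For $j=0,\ldots,k$ it follows the track of $z+s_j$ from the end of parity $j$ to the end of parity $j+1$, and then takes the connector of type $j+1$ from that end. It finishes with the outlet of $q_{z+s_k}$. Its length is
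\[
\lambda=(k+1)(\ell+2)+1 .
\]
Each connector lies on exactly one route: the connector of type $j+1$ from cell $y$ lies on the route of $y-s_j$.

We use the grids in \emph{batches} of $K$. A batch begins by creating, for each $z\in Z$, a pipe of length $\lambda+1$ on new vertices. This takes only $\Add$ moves. We call this pipe a \emph{starter}, and it is the initial value of the \emph{chain} $C_z$. Then we repeat the following $K$ times. We build a grid, and for each $z\in Z$ in increasing order we play the \emph{main move}
\[
\Ins\bigl((z,0),\ \text{first vertex of }C_z\bigr).
\]
We call the arc created by this move a \emph{link}. We shall see that the move acts along the route of $z$. It therefore leaves the track of $z$ directed from $(z,1)$ to $(z,0)$, and no later route uses this track. We extend $C_z$ by putting the track and the link in front of it.

We now turn to the analysis, which is by induction on the main moves. In the next three lemmas we consider the position just before the main move for $z$. We assume that all earlier main moves of the batch acted along their routes.

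\begin{lemma}\label{lem:route}
The route of $z$ is a directed path in the current position.
\end{lemma}

\begin{proof}
Its connectors and its outlet lie on no other route, so they are untouched. The track of a point $y$ is used by the routes of $y-s_j$ for $j\in J(y)$. Since $y-s_{j+1}<y-s_j$, these uses come in decreasing order of $j$. The first use has $j=\max J(y)$ and agrees with the initial direction of the track. Since $J(y)$ is an interval, consecutive uses need opposite directions. Each use reverses the track, so the next one finds it correctly directed.
\end{proof}

Call a vertex \emph{finished} if it is the first vertex of a starter, lies in a cell of an earlier grid of the batch, or lies in a cell $y<z$ of the current grid.

\begin{lemma}\label{lem:finished}
Every finished vertex $v$ has $\dist(v)>\lambda$.
\end{lemma}

\begin{proof}
Every connector that originally left a finished cell has been reversed. This is clear for earlier grids. In the current grid, such a connector lies on the route of some $y-s_j\le y<z$.

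So an arc whose tail lies in a finished cell $y$ is a track arc, an arc to a dead vertex, a reversed connector to a cell $y-e_i$ of the same grid, or a link. In each case its head is finished or dead. A path from $v$ to $t$ must therefore visit the first vertex of a starter. From there it has to follow all $\lambda+1$ arcs of the starter.
\end{proof}

\begin{lemma}\label{lem:unique}
The route of $z$ is the unique shortest path from $(z,0)$ to $t$.
\end{lemma}

\begin{proof}
Let $\pi$ be any path from $(z,0)$ to $t$ of length at most $\lambda$. It has no dead vertex, and by Lemma~\ref{lem:finished} it has no finished vertex. In particular, it uses no link. For $j=1,\ldots,k+1$, let $W_j$ be the union of the cells $y$ of the current grid with $y_i=z_i$ for all $i\ge j$. Then $W_1\subseteq\cdots\subseteq W_{k+1}$, and $W_1$ is the cell $z$.

We claim that $\pi$ can leave $W_j$ only by an unreversed connector of type $j$. Track arcs stay inside $W_j$. So do connectors of type less than $j$, whether reversed or not. A reversed connector of type $i$ with $j\le i\le k$ leads from a cell $y$ of $W_j$ to the cell $y-e_i<z$, which is finished. Reversed connectors of type $k+1$ do not start in a cell.

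It remains to exclude an unreversed connector of type $i>j$ from a cell $y$ of $W_j$. Such a connector lies on the route of $z'=y-s_{i-1}$. The point $z'$ agrees with $z$ in all coordinates from $i$ on, and $z'_{i-1}=z_{i-1}-1$ because $i-1\ge j$. Hence $z'<z$, and the connector has already been reversed. This proves the claim.

Let $c_j$ be the first arc of $\pi$ that leaves $W_j$. For $j\le k$ its head lies in $W_{j+1}$, so $c_1,\ldots,c_{k+1}$ occur on $\pi$ in this order. The path starts at parity $0$, the arc $c_j$ starts at parity $j$, and connectors between cells preserve parity. So $\pi$ must traverse a whole track before $c_1$, and another one between $c_j$ and $c_{j+1}$ for every $j\le k$. After $c_{k+1}$ it still needs an outlet. These parts have total length
\[
(k+1)(\ell+1)+(k+1)+1=\lambda ,
\]
so $\pi$ contains nothing else. Each cell has one track and at most one unreversed outgoing connector of each type. Thus $\pi$ is the route of $z$, which is a path by Lemma~\ref{lem:route}.
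\end{proof}

The first vertex of $C_z$ is finished. By Lemmas~\ref{lem:finished} and~\ref{lem:unique}, the main move for $z$ is legal and acts along its route, which completes the induction. Altogether, a batch consumes at most $KP$ pipes and makes $KQ$ main moves of gain $\lambda$. It leaves $Q$ vertex-disjoint chains, each of which is a pipe of length
\begin{equation}\label{eq:length}
\ell'=K(\ell+2)+\lambda+1=(K+k+1)(\ell+2)+2 .
\end{equation}

\section{Recycling the pipes}

We would like to repeat the construction on the chains. However, they do not form a bundle, because reversed connectors lead from one chain to another. We get around this by observing that every such arc lowers the rank by one, and that there are only few ranks.

We define a procedure $\Play(B,g)$, where $B$ is a bundle of $m$ pipes and $g\in\{0,\ldots,k\}$ is its \emph{generation}. If $g=k$, it discards all pipes of $B$. Otherwise it proceeds as follows.
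\begin{enumerate}
\item Run $\lfloor m/(KP)\rfloor$ batches on disjoint sets of pipes of $B$, and discard the remaining pipes.
\item For $r=0,1,\ldots,k(\Lambda-1)$, in this order, call $\Play(B_r,g+1)$. Here $B_r$ consists of the chains $C_z$ with $|z|=r$ from all these batches.
\end{enumerate}

\begin{lemma}\label{lem:play}
If $B$ is a bundle, then all moves of $\Play(B,g)$ are legal. The procedure changes only the outgoing arcs of the vertices of $B$ and of the vertices that it creates, and it leaves all these vertices dead.
\end{lemma}

\begin{proof}
We use downward induction on $g$, the case $g=k$ being immediate. Step~1 is legal by Section~\ref{sec:grid}, and it touches only the stated vertices. After it, all connectors are reversed. So an arc whose tail lies in a cell $y$ is a track arc, the link of the chain through this cell, an arc to a dead vertex, or a reversed connector to a cell of rank $|y|-1$.

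We show by induction on $r$ that, after the calls for all ranks below $r$, all cells of rank below $r$ are dead. Suppose that this holds for $r$. The earlier calls did not change the arcs leaving the vertices of $B_r$. By the list above, $B_r$ is now a bundle. Hence its call is legal and leaves its chains dead. A cell of rank $r$ that lies on no chain has only track arcs and arcs to dead vertices, so it is dead too. The last argument also covers the ranks above $k(\Lambda-1)$, which have no chains.

Thus all cells and starters end up dead. Each exit vertex has lost its outlet, and its only outgoing arc leads to a cell. The discarded pipes are dead, and so are the vertices created by the recursive calls.
\end{proof}

We now fix the size of the play. Each call makes at most $R=k\Lambda=2k^3$ recursive calls. Let
\[
m_0=4Q(KR)^k=4(4k^7)^k ,
\]
let $\ell_0\ge5k^2$ be an integer, and put $V=m_0\ell_0$. We create a bundle $B$ of $m_0$ pipes of length $\ell_0$ by $\Add$ moves, and run $\Play(B,0)$. By Lemma~\ref{lem:play} this play is legal and ends with no outlet.

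Generation $g$ has at most $R^g$ bundles. Let $m_g$ be the total number of their pipes, and let $\ell_g$ be their common length. Since $2(K+k+2)\le5k^2$, equation~\eqref{eq:length} gives
\begin{equation}\label{eq:growth}
K\ell_g\le\ell_{g+1}\le(K+k+2)\ell_g\le K(1+2/k)\ell_g .
\end{equation}
A bundle of $m$ pipes yields $Q\lfloor m/(KP)\rfloor$ chains, and $Q/P\ge1-k/(\Lambda+1)\ge1-1/(2k)$. Summing over the bundles, we get
\begin{equation}\label{eq:count}
\Bigl(1-\frac1{2k}\Bigr)\frac{m_g}{K}-QR^g\ \le\ m_{g+1}\ \le\ \frac{m_g}{K}.
\end{equation}

Let us first bound the loss. A pipe of generation $g$ contains $K^g$ of the original pipes. So the potential $\Phi_g=K^gm_g\ell_0$ measures how much of the original length is still in play. We have $\Phi_g\le\Phi_0=V$, and by~\eqref{eq:count},
\[
0\le\Phi_g-\Phi_{g+1}\le\frac{V}{2k}+QK(KR)^g\ell_0 .
\]
Over all $g<k$ these losses add up to at most $V/2+Q(KR)^k\ell_0=3V/4$. Hence $\Phi_g\ge V/4$ for every $g\le k$.

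Next we bound the gain. Generation $g<k$ makes $Km_{g+1}$ main moves. Each has gain $\lambda_g=(k+1)(\ell_g+2)+1$, which is at least $kK^g\ell_0$ by~\eqref{eq:growth}. Their total gain is therefore
\begin{equation}\label{eq:gain}
Km_{g+1}\lambda_g\ \ge\ k\,\Phi_{g+1}\ \ge\ kV/4 .
\end{equation}

To apply Lemma~\ref{lem:game} we also need to count arcs and outlets.

\begin{lemma}\label{lem:size}
The play creates at most $26V$ arcs, of which at most $5m_0$ are outlets.
\end{lemma}

\begin{proof}
By~\eqref{eq:growth} and~\eqref{eq:count}, we have $m_g\ell_g\le(1+2/k)^kV\le8V$ for all $g\le k$. Consider a generation $g<k$. A discarded pipe accounts for one new arc. A pipe used in a grid accounts for at most $k+1$ connectors, one outlet, two track arcs and one link. This is at most $k+5\le\ell_g/k$ arcs per pipe. There are also $m_{g+1}\le m_g/k^2$ starters, each of length $\lambda_g+1\le2k\ell_g$. So the generation creates at most $3m_g\ell_g/k\le24V/k$ arcs. The initial bundle has $V$ arcs, and generation $k$ creates $m_k\le V$ arcs. The total is at most $26V$.

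The initial bundle has $m_0$ outlets, and generation $g<k$ creates at most $m_g+m_{g+1}\le2m_g$ more. Since $\sum_g m_g\le2m_0$, there are at most $5m_0$ outlets.
\end{proof}

Finally, let $n$ be sufficiently large, and take the largest $k$ for which $m_0\le n^{1/4}$. Then $k=\Theta(\log n/\log\log n)$. Put $\ell_0=\lfloor n/(52m_0)\rfloor$, so that $\ell_0\ge5k^2$ and $n/60\le V\le n/52$. By Lemma~\ref{lem:size}, the play has $A\le n/2$ arcs and $b\le5n^{1/4}$ outlets. Lemma~\ref{lem:game} turns it into a distribution over instances with $n$ clients, with failure probability at most $b^2/(n-A)\le50/\sqrt n$.

Outside the failure event, every main move of generation $g$ causes exactly $h_g=\lambda_g+1$ replacements. The numbers $h_g$ are distinct by~\eqref{eq:growth}. By~\eqref{eq:gain}, generation $g$ has at least $kV/(4h_g)\ge kn/(240h_g)$ main moves, which proves Theorem~\ref{thm:scales}. Theorem~\ref{thm:main} follows by summing over the $k$ generations: the number of replacements is at least
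\[
\frac{k^2n}{240}=\Omega\left(n\Bigl(\frac{\log n}{\log\log n}\Bigr)^2\right).
\]

\end{document}
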